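\documentclass[preprint,onecolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal Quantum Algorithm for the Intersection of Several Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intersection is a basic operation on unsorted data. Pang, Ding and Hu computed $C=A\cap B$ in $O(\sqrt{|A||B||C|})$ quantum steps. In this paper, the quantum query complexity of intersection is determined up to a constant factor, for any fixed number of sets, for all sizes of the sets and for every bound $t\ge1$ on the size of the output. For two sets with $t\le|A|\le|B|$ it is $\Theta\big((|A||B|t)^{1/3}+\sqrt{|B|t}\big)$. For $k$ sets of size $n$ it is $\Theta\big(n(t/n)^{2^{k-2}/(2^k-1)}\big)$. The algorithm works on every input and need not know $t$. With quantum random-access gates, its running time meets the same bound up to polylogarithmic factors. The method is to grow one product state that contains partial matches of every length, and to read the common elements from that state.
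\end{abstract}

\keywords{Set operation, Quantum query complexity, Claw finding, State conversion}
\maketitle

\section{Introduction}

Many database tasks come down to finding the records that several tables share. Suppose that the tables are the unsorted lists
\[
A_0=(7,2,5),\qquad A_1=(4,5,9,2,1),\qquad A_2=(3,8,5,7).
\]
Their intersection is $C=\{5\}$. The elements $2$ and $7$ are partial matches that lead nowhere. In large tables such partial matches may far outnumber the common elements.

A classical computer finds $C$ in nearly linear time by sorting. Pang, Ding and Hu \cite{PDH} applied Grover search \cite{Grover,BBHT} to the pairs in $A\times B$, and listed $C=A\cap B$ in $O(\sqrt{|A||B||C|})$ steps. Better bounds are known in three situations.

The first is finding \emph{one} common element of \emph{two} sets of sizes $N\le M$. This takes $\Theta((NM)^{1/3}+\sqrt M)$ queries \cite{Amb,Zhang,Tani}. When there are $t$ common elements, one of them can be found with $\tilde O((NM/t)^{1/3}+\sqrt{M/t})$ queries \cite{AHJ}. Repeating this search lists $C$ with $\tilde O((NM)^{1/3}t^{2/3}+\sqrt{Mt})$ queries.

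The second is finding \emph{many} colliding pairs of a \emph{random} function. For range size $R$, Liu and Zhandry showed that $K$ pairs require $\Omega(K^{2/3}R^{1/3})$ queries \cite{LZ}. Bonnetain et al.\ reached this bound, up to logarithmic factors, by reusing the state of a quantum walk \cite{BCSS,BLSS}. Their analysis of the full range of parameters \cite{BLSS} uses a heuristic about collision counts. With $R=n^2/t$ and $K=t$, this work anticipates the exponents obtained below for two sets of size $n$.

The third is finding \emph{one} group of $k$ equal entries among $n$. Belovs gave an algorithm with $O(n^{1-2^{k-2}/(2^k-1)})$ queries \cite{Bel12}, and Jeffery and Zur made it time-efficient \cite{JZ}. Belovs recently proved the bound optimal \cite{Bel26}. Ambainis, Kokainis and Vihrovs then found an elementary proof, and asked whether it extends to finding several collisions \cite{AKV}. Peng, Hou and Dong determined the cost of one collision for every prescribed pattern of bounded multiplicities \cite{PHD}. They also describe there their earlier bounds for several collisions when all multiplicities are equal.

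This paper treats many outputs, several sets, unequal sizes and worst-case inputs together. Fix $d\ge1$. All implied constants may depend on $d$. The sets $A_0,\dots,A_d$ lie in a finite universe $U$, and they are numbered so that their sizes satisfy
\[
n_1\ge n_2\ge\dots\ge n_d\ge n_0\ge1 .
\]
Thus the smallest set comes first and the others follow in decreasing order. Set $A_i$ is given as a list $x_{i,1},\dots,x_{i,n_i}$ without repetitions. A query is the unitary operation $O_x|i,b,z\rangle=|i,b,z+x_{i,b}\rangle$, with addition modulo $|U|$. Put $C=A_0\cap\dots\cap A_d$. For $\kappa>0$ define
\begin{equation}
W_\ell(\kappa)=(\kappa n_0)^{2^{\ell-1}}\prod_{i=1}^{\ell}n_i^{2^{i-1}},\qquad
\Lambda(\kappa)=\max_{1\le\ell\le d}\max\Big\{W_\ell^{\frac1{2^{\ell+1}-1}},\ (W_\ell/n_0)^{\frac1{2^{\ell+1}-2}}\Big\}.
\label{eqL}
\end{equation}
We show that $C$ can be computed with an expected $O(\Lambda(|C|+1))$ queries, or in expected time $\tilde O(\Lambda(|C|+1))$. We also show that $\Omega(\Lambda(t))$ queries are necessary under the promise $|C|\le t$. More generally, finding $K$ out of $t$ common elements takes $\Theta(\Lambda(K^2/t))$ queries whenever $t$ is at most a small constant fraction of $n_0$. For two and for three sets respectively,
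\begin{align*}
\Lambda(t)&=\max\big\{(tn_0n_1)^{1/3},\ (tn_1)^{1/2}\big\},\\
\Lambda(t)&=\max\big\{(tn_0n_1)^{1/3},\ (tn_1)^{1/2},\ (t^2n_0^2n_1n_2^2)^{1/7},\ (t^2n_0n_1n_2^2)^{1/6}\big\}.
\end{align*}

Time counts queries, elementary gates and quantum random-access gates. A random-access gate swaps a work qubit with an addressed memory qubit, as in \cite{Amb,BLSS,JZ}. This assumption is stronger than the read-only memory used in \cite{PDH}. The notation $\tilde O$ hides factors polynomial in $\log|U|$.

Keeping a separate sample of partial matches for each length is an idea of Belovs and Lee \cite{BL,Bel12}. Sharing one setup among many outputs is the idea of \cite{BCSS}. Here the samples form a product state, and the output is simply its last level. Three known tools are needed to build this state.

The first tool counts the queries that prepare a state. Let $X$ be a finite set of inputs and let $M$ be a real $X\times X$ matrix with zero diagonal. Let $\|M\|_\Delta$ be the least $w$ for which there are vectors $u_{x,p},u'_{x,p}$, indexed by inputs $x$ and positions $p$, such that for all $x,y\in X$,
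\[
M(x,y)=\sum_{p:\,x_p\ne y_p}\langle u_{x,p},u'_{y,p}\rangle,\qquad
\sum_p\|u_{x,p}\|^2\le w,\qquad \sum_p\|u'_{y,p}\|^2\le w .
\]
This is a norm, and transposition preserves it.

\textbf{Fact 1} (Lee et al.\ \cite{LMRSS}). Let unit vectors $\Psi_x$, $x\in X$, have the real Gram matrix $G$, and let $\mathbf 1$ be the all-ones matrix. For fixed $\varepsilon>0$, there is an algorithm with $O(1+\|\mathbf 1-G\|_\Delta)$ queries that prepares $\Psi_x$ within distance $\varepsilon$ for every $x\in X$.

The second tool moves between nearby states efficiently. Let $S$ be a unitary operation on $\mathcal H\otimes\mathcal K$ with $S^2=I$. For a unit vector $\chi\in\mathcal K$, define the operator $H(\chi)=I-\langle\chi|S|\chi\rangle$ on $\mathcal H$.

\textbf{Fact 2} (quantum simulated annealing \cite{Sze,MNRS,WA}). Suppose that the kernels of $H(\chi)$ and $H(\chi')$ are spanned by unit vectors $\pi$ and $\pi'$ with $|\langle\pi,\pi'\rangle|\ge1/2$, and that all other eigenvalues are at least $g$. Then $\pi$ can be mapped to $\pi'$, up to a phase and an error $\varepsilon$, in $O(g^{-1/2}\log^2(1/\varepsilon))$ steps. A step is a controlled use of $S$, of a reflection about $\chi$ or $\chi'$, or of an elementary gate.

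Indeed, an eigenvalue $E$ of $H(\chi)$ gives the eigenphases $\pm\arccos(1-E)$ of $S(2|\chi\rangle\langle\chi|-I)$. Phase estimation therefore implements phase shifts on $\pi$ and on $\pi'$, and fixed-point search uses $O(\log(1/\varepsilon))$ such shifts.

The third tool saves memory.

\textbf{Fact 3} (Buhrman et al.\ \cite{BLPS}). Suppose that a random-access algorithm runs in time $T$, and that its $M$ memory qubits are always supported on strings of Hamming weight at most $m$. Then it can be simulated with additional error $\varepsilon$ in time $O(T\log(T/\varepsilon)\log M)$ on $O(m\log M)$ qubits.

\section{The Quantum Algorithm for the Intersection of Several Sets}

\subsection{Data Structures and Unitary Operations}

Let $1\le K\le t\le n_0$ be integers. The number $t$ is a proposed upper bound on $|C|$, and $K$ is the number of elements wanted.

\textbf{DS1. Chains.} A \emph{candidate of level $\ell$}, $0\le\ell\le d$, is a tuple $c=(v;b_0,\dots,b_\ell)$ with $v\in U$ and $1\le b_i\le n_i$. It is a \emph{chain} of the input $x$ if $x_{i,b_i}=v$ for all $i\le\ell$. Let $\mathcal C_\ell(x)$ be the set of these chains, and let $c|_i$ be the prefix of $c$ of level $i$. In the opening example, $(2;2,4)$ and $(5;3,2,3)$ are chains.

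The lists have no repetitions, so a value or a position belongs to at most one chain of each level. The chains of level $d$ are the elements of $C$ together with their positions. If $|C|\le t$, then $|\mathcal C_\ell(x)|\le m_\ell$, where
\[
m_0=\dots=m_{d-1}=n_0,\qquad m_d=t.
\]

\textbf{DS2. Sampling rates.} Put $\rho_d=\min\{1,100K/t\}$, $\kappa=\rho_d^2t$ and $T=\Lambda(\kappa)$. Put $\rho_{-1}=1$ and
\[
\rho_i=\min\Big\{\rho_{i-1},\ T\sqrt{\frac{\rho_{i-1}}{n_0n_i}}\Big\}\qquad(0\le i<d).
\]
Finally, put $s_\ell=\rho_\ell m_\ell$ and $\varepsilon=10^{-3}(2d+3)^{-2}$.

\textbf{DS3. The sample state.} Take one qubit for every candidate of every level. For $\lambda\in[0,1]^{d+1}$, let $\Psi_x(\lambda)$ be the product state in which the qubit of a candidate $c$ of level $\ell$ is
\[
\lambda_\ell|0\rangle+\sqrt{1-\lambda_\ell^2}\,|1\rangle\quad\text{if }c\in\mathcal C_\ell(x),
\qquad\qquad |0\rangle\quad\text{otherwise}.
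\]
Let $\Psi^*_x$ be this state at $\lambda_\ell=\sqrt{1-\rho_\ell}$. Measuring $\Psi_x^*$ selects each chain of level $\ell$ independently with probability $\rho_\ell$.

The state $\Psi^*_x$ suffices for the query bound. The next three items give a substitute that can be prepared quickly.

\textbf{DS4. Walkers.} Put $r=\lceil s_0\rceil\le n_0$. Choose $h:\{1,\dots,n_0\}\to\{1,\dots,r\}$ from a universal hash family, so that two positions collide with probability at most $1/r$. For each $\beta\le r$, the chains with $h(b_0)=\beta$ form a tree with an added root $\bot$. The parent $c^-$ of a chain $c$ of level $i\ge1$ is $c|_{i-1}$, and the parent of a chain of level $0$ is $\bot$.

Walker $\beta$ occupies one node of tree $\beta$. Let $\mathcal H$ be the span of all configurations of the $r$ walkers. A configuration is stored in two arrays. The first gives the node of each walker. The second is indexed by $U$ and gives the walker, if any, whose chain has that value. Both arrays are zero when all walkers are at their roots.

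Given weights $w_0,\dots,w_d$, give weight $w(c)=w_i$ to each chain of level $i$, and weight $w(\bot)=w_{-1}=1$ to each root. Define
\[
\phi_\beta=\sum_{c\in\text{tree }\beta}\sqrt{w(c)}\,|c\rangle,\qquad
\pi_w=\bigotimes_{\beta=1}^r\frac{\phi_\beta}{\|\phi_\beta\|}.
\]

\textbf{DS5. The move operation $S$.} A coin register $\mathcal K$ holds one of the symbols $\mathrm{up}(i,b)$, $\mathrm{down}(i,\beta)$ and $\mathrm{idle}$, where $0\le i\le d$, $b\le n_i$ and $\beta\le r$. For each chain $c=(v;b_0,\dots,b_i)$ in tree $\beta$, the operation $S$ makes the exchange
\[
|\text{walker $\beta$ at }c^-\rangle|\mathrm{up}(i,b_i)\rangle\ \longleftrightarrow\ |\text{walker $\beta$ at }c\rangle|\mathrm{down}(i,\beta)\rangle
\]
and leaves the other walkers alone. It fixes all remaining basis states. By DS1 the exchanged pairs are disjoint, so $S^2=I$.

The operation $S$ costs $\tilde O(1)$ time. For the coin $\mathrm{up}(i,b)$, query $v=x_{i,b}$. The only walker that can move is $h(b)$ if $i=0$, and is given by the second array if $i\ge1$. For the coin $\mathrm{down}(i,\beta)$, read the first array. In either case we learn whether an exchange applies and, if so, the pair $(\beta,c)$. This information is the same on both sides of the exchange. So we can compute it, update the arrays and the coin, and uncompute it.

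\textbf{DS6. The coin state.} For positive weights put
\[
R_i=\max\Big\{\frac{n_i}{w_{i-1}},\frac r{w_i}\Big\},\qquad
p_i^{\uparrow}=\frac1{(2d+2)R_iw_{i-1}},\qquad
p_i^{\downarrow}=\frac1{(2d+2)R_iw_i}.
\]
Then $\sum_i(n_ip_i^\uparrow+rp_i^\downarrow)\le1$. The unit vector $\chi_w$ has amplitude $(p_i^\uparrow)^{1/2}$ on each $\mathrm{up}(i,b)$, amplitude $(p_i^\downarrow)^{1/2}$ on each $\mathrm{down}(i,\beta)$, and the remaining amplitude on $\mathrm{idle}$. It does not depend on the input. It is a combination of $2d+3$ uniform superpositions, so it can be prepared to inverse-polynomial accuracy in time $\tilde O(1)$.

\subsection{Subroutine 1: Find $K$ Elements of $C$}

The subroutine has parameters $(K,t)$ and two versions. Version Q minimizes the number of queries. Version T is the time-efficient one.

\textbf{Step1 (version Q).} Apply Fact 1, with $X=\{x:|C|\le t\}$, to prepare $\Psi^*_x$ within distance $\varepsilon$. Measure the qubits of level $d$ and collect the candidates that give $1$.

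\textbf{Step1 (version T).} Make $O(\log 2n_1)$ independent runs of the following steps.

\quad\textbf{Step1-1.} Choose $h$ and put every walker at its root. Set $w_i=\eta^{i+1}$ for all $i$, where $\eta=\varepsilon^2/((d+1)n_1)$.

\quad\textbf{Step1-2.} For $\ell=0,\dots,d$ in turn, raise $\sqrt{w_\ell}$ to $\sqrt{\rho_\ell}$ in $\lceil\sqrt{s_\ell}\rceil$ equal increments. Call this \emph{phase $\ell$}. For each increment $w\to w'$, apply Fact 2 to $\chi_w$ and $\chi_{w'}$ with
\[
g=\frac{s_\ell}{4(d+1)^3T^2}.
\]
Choose the errors of these applications so that they sum to $\varepsilon$.

\quad\textbf{Step1-3.} Measure the walkers and collect the chains of level $d$.

\textbf{Step2.} Keep $K$ distinct collected candidates, or all of them if there are fewer. Check each one with $d+1$ queries, and return those that are chains.

\subsection{Quantum Algorithm for $C=A_0\cap\dots\cap A_d$ (Chain\_Intersection)}

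As in \cite{BBHT,PDH}, a classical loop deals with the unknown number of solutions.

\textbf{Step1.} Set $j=0$.

\textbf{Step2.} Call Subroutine 1 with $K=t=\min\{2^j,n_0\}$. Let $F$ be the set of elements returned.

\textbf{Step3.} Let $x'$ be the input in which the elements of $F$ in list $0$ are replaced by distinct new symbols. A query to $x'$ is simulated using a table of their positions. For each $i=0,\dots,\lceil\log_2n_0\rceil$, make $j+1$ calls to Subroutine 1 on $x'$ with $K=1$ and $t=\min\{2^i,n_0\}$.

\textbf{Step4.} If Step3 found nothing, output $F$ with its positions and halt. Otherwise increase $j$ by one and return to Step2.

\subsection{The Analysis of Query and Time Complexity}

Every exponent of $\kappa$ in $\Lambda$ lies between $1/4$ and $1/2$. Hence
\begin{equation}
z^{1/4}\Lambda(\kappa)\le\Lambda(z\kappa)\le z^{1/2}\Lambda(\kappa)\qquad(z\ge1).
\label{eqScale}
\end{equation}
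In particular, $T=O(\Lambda(K^2/t))$.

\textbf{Lemma 1:} The rates of DS2 satisfy

(a) $\rho_i^2n_0n_i/\rho_{i-1}\le T^2$ for $0\le i<d$;

(b) $\kappa n_i/\rho_{i-1}\le T^2$ for $0\le i\le d$;

(c) $K\le s_d\le s_{d-1}\le\dots\le s_0\le T$.

\textit{Proof:} Part (a) is immediate from the definition. Note also that $s_0=\rho_0n_0=\min\{n_0,T\}$.

For (b), call $\ell\in\{1,\dots,d\}$ \emph{regular} if $\rho_i^2=T^2\rho_{i-1}/(n_0n_i)$ for all $1\le i<\ell$. For a regular $\ell$,
\[
\rho_{\ell-1}^{2^{\ell-1}}=\rho_0\prod_{i=1}^{\ell-1}\Big(\frac{T^2}{n_0n_i}\Big)^{2^{i-1}},
\qquad\text{so}\qquad
\Big(\frac{T^2\rho_{\ell-1}}{\kappa n_\ell}\Big)^{2^{\ell-1}}=\frac{\min\{n_0,T\}\,T^{2^{\ell+1}-2}}{W_\ell(\kappa)} .
\]
The last expression is at least $1$ by Eq.~(\ref{eqL}). Thus (b) holds at every regular index, including $1$. It then holds at $0$, because $n_0\le n_1/\rho_0$.

Let $j$ be the largest regular index and suppose that $j<d$. Then $T^2>n_0n_j\rho_{j-1}$. Since $n_i\le n_j$ for $i\ge j$, induction gives $\rho_i=\rho_{j-1}$ for $j\le i<d$. So (b) at $j$ implies (b) at every larger index.

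For (c), we have $\rho_{-1}\ge\sqrt{\kappa/n_0}$, and (b) gives $T\sqrt{\rho_{i-1}/(n_0n_i)}\ge\sqrt{\kappa/n_0}$. Hence $\rho_{d-1}\ge\sqrt{\kappa/n_0}$, and
\[
s_{d-1}\ge\sqrt{\kappa n_0}=\rho_d\sqrt{tn_0}\ge\rho_dt=s_d\ge K.
\]
The remaining inequalities follow from $\rho_0\ge\dots\ge\rho_{d-1}$. $\square$

\textbf{Lemma 2:} On $X=\{x:|C|\le t\}$, the Gram matrix $G^*$ of the states $\Psi_x^*$ satisfies $\|\mathbf 1-G^*\|_\Delta\le(d+1)(d+2)T$.

\textit{Proof:} The Gram matrix of the states $\Psi_x(\lambda)$ is
\[
G_\lambda(x,y)=\prod_{\ell=0}^d\lambda_\ell^{\,|\mathcal C_\ell(x)\triangle\mathcal C_\ell(y)|}.
\]
It equals $\mathbf 1$ at $\lambda=(1,\dots,1)$. Lower the coordinates to their final values one at a time, in the order $0,\dots,d$. We bound the derivative of $G_\lambda$ while $\lambda_\ell$ moves, and write $\Psi_x$ for $\Psi_x(\lambda)$.

For $c\in\mathcal C_\ell(x)$, let $\Psi_x^c$ be $\Psi_x$ with qubit $c$ replaced by $|0\rangle$. If $c\notin\mathcal C_\ell(y)$, this removes one factor $\lambda_\ell$ from the inner product with $\Psi_y$. Therefore
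\[
\frac{\partial G_\lambda}{\partial\lambda_\ell}=M+M^{\mathsf T},\qquad
M(x,y)=\sum_{c\in\mathcal C_\ell(x)}[c\notin\mathcal C_\ell(y)]\,\langle\Psi_x^c,\Psi_y\rangle,
\]
where $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one.

Let $c=(v;b_0,\dots,b_\ell)\in\mathcal C_\ell(x)$. Splitting according to the first position of $c$ where $y$ differs from $x$ gives
\[
[c\notin\mathcal C_\ell(y)]=\sum_{i=0}^\ell\big[c|_{i-1}\in\mathcal C_{i-1}(y)\big]\,[x_{i,b_i}\ne y_{i,b_i}].
\]
For $i=0$ the first bracket is read as $1$.

The first bracket can be absorbed into the state. Let $\Psi_x^{c,0}=\Psi_x^c$. For $i\ge1$, let $\Psi_x^{c,i}$ be $\Psi_x^c$ with qubit $c|_{i-1}$ replaced by $\rho_{i-1}^{-1/2}|1\rangle$. Then $\|\Psi_x^{c,i}\|^2=1/\rho_{i-1}$, and
\[
\langle\Psi_x^{c,i},\Psi_y\rangle=\big[c|_{i-1}\in\mathcal C_{i-1}(y)\big]\,\langle\Psi_x^c,\Psi_y\rangle .
\]
To see this, recall that $\lambda_{i-1}$ already has its final value. If $c|_{i-1}$ is a chain of $y$, its qubit contributes the factor $1$ both before and after the replacement. If not, it contributes $0$ after the replacement. We obtain
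\[
M(x,y)=\sum_{c\in\mathcal C_\ell(x)}\sum_{i=0}^\ell[x_{i,b_i}\ne y_{i,b_i}]\,\langle\Psi_x^{c,i},\Psi_y\rangle .
\]

For $i\le\ell$ put $\alpha_i=(n_i\rho_{i-1}/m_\ell)^{1/4}$ and $u'_{y,(i,b)}=\Psi_y/\alpha_i$. If position $(i,b)$ lies on a chain $c\in\mathcal C_\ell(x)$, which is then unique, put $u_{x,(i,b)}=\alpha_i\Psi_x^{c,i}$. All other vectors are zero. These vectors represent $M$. Their two sums of squared norms are at most $\sum_i\alpha_i^2m_\ell/\rho_{i-1}$ and $\sum_in_i/\alpha_i^2$. Hence
\[
\|M\|_\Delta\le\sum_{i=0}^{\ell}\sqrt{m_\ell n_i/\rho_{i-1}}.
\]

The coordinate $\lambda_\ell$ travels the distance $1-\sqrt{1-\rho_\ell}\le\rho_\ell$. Integration and the triangle inequality give
\[
\|\mathbf 1-G^*\|_\Delta\le2\sum_{\ell=0}^d\sum_{i=0}^\ell\rho_\ell\sqrt{m_\ell n_i/\rho_{i-1}} .
\]
A term with $\ell<d$ is at most $T$ by Lemma 1(a), since $\rho_\ell\le\rho_i$. A term with $\ell=d$ is at most $T$ by Lemma 1(b). $\square$

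\textbf{Lemma 3:} Let $|C|\le t$. For every $h$, the state after Step1-2 is within distance $2\varepsilon$ of $\pi_\rho$, up to a phase, where $\rho=(\rho_0,\dots,\rho_d)$.

\textit{Proof:} Lemma 1(c) gives $\rho_\ell\ge1/n_0\ge\eta$, so each weight does increase in its phase. We check the hypotheses of Fact 2.

\emph{Overlap.} Each $\phi_\beta$ has norm at least $1$, and normalizing two such vectors does not increase their distance. Also, $1-\prod o_\beta\le\sum(1-o_\beta)$ for overlaps $o_\beta\in[0,1]$. Therefore
\[
\|\pi_w-\pi_{w'}\|^2\le\sum_{\ell=0}^dm_\ell\Big(\sqrt{w_\ell}-\sqrt{w'_\ell}\Big)^2 .
\]
An increment in phase $\ell$ changes $\sqrt{w_\ell}$ by at most $\sqrt{\rho_\ell/s_\ell}=m_\ell^{-1/2}$. So consecutive states have overlap at least $1/2$. The same inequality, with all chain weights of $w'$ zero, shows that the state of Step1-1 is within distance $\varepsilon$ of the first $\pi_w$.

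\emph{Gap.} By DS5 and DS6, $H(\chi_w)=\sum_\beta H_\beta$, where $H_\beta$ acts only on walker $\beta$ and
\[
H_\beta=\sum_{c\ne\bot}|\xi_c\rangle\langle\xi_c|,\qquad
\xi_c=\sqrt{p^\uparrow_{i(c)}}\,|c^-\rangle-\sqrt{p^\downarrow_{i(c)}}\,|c\rangle .
\]
Here $c$ runs over tree $\beta$ and $i(c)$ is its level. For $z=\sum_cf(c)\sqrt{w(c)}\,|c\rangle$ we get
\[
\langle z,H_\beta z\rangle=\frac1{2d+2}\sum_{c\ne\bot}\frac{|f(c)-f(c^-)|^2}{R_{i(c)}} .
\]
So the kernel of $H_\beta$ is spanned by $\phi_\beta$.

Put $\Gamma=\max_{i\le j}R_iw_j$ and let $z\perp\phi_\beta$. Every path from the root has at most $d+1$ edges, and a chain has at most one descendant at each level. The Cauchy--Schwarz inequality along these paths gives
\begin{align*}
\|z\|^2&\le\|z-f(\bot)\phi_\beta\|^2=\sum_cw(c)|f(c)-f(\bot)|^2\\
&\le(d+1)\sum_{c\ne\bot}|f(c)-f(c^-)|^2\sum_{j\ge i(c)}w_j
\ \le\ 2(d+1)^3\,\Gamma\,\langle z,H_\beta z\rangle .
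\end{align*}
The operators $H_\beta$ act on different tensor factors. Thus $\pi_w$ spans the kernel of $H(\chi_w)$, and the other eigenvalues are at least $1/(2(d+1)^3\Gamma)$.

It remains to show that $\Gamma\le2T^2/s_\ell$ in phase $\ell$. By Lemma 1(c), $1\le r\le2T\le2T^2/s_\ell$. Fix $i\le j$.

First suppose that $j=\ell=d$. By Lemma 1(b), $n_iw_d/w_{i-1}\le\rho_dT^2/\kappa=T^2/s_d$. The other term $rw_d/w_i$ equals $r$ if $i=d$. If $i<d$, it is at most $n_{i+1}\rho_d/\rho_i\le T^2/s_d$, again by Lemma 1(b).

In every other case $w_j\le w_i$, so $R_iw_j\le\max\{n_iw_i/w_{i-1},\,r\}$. If $i>\ell$, the first term is at most $n_i\eta\le1$. If $i\le\ell$, then $i<d$, and Lemma 1(a),(c) bound it by $n_i\rho_i/\rho_{i-1}\le T^2/s_i\le T^2/s_\ell$.

So Fact 2 applies to every increment, and the errors add up to at most $2\varepsilon$. $\square$

\textbf{Conclusion 1:} On every input, Subroutine 1 returns only elements of $C$, with their positions. Version Q makes $O(\Lambda(K^2/t))$ queries. Version T takes time $\tilde O(\Lambda(K^2/t))$ and can be run on $\tilde O(\Lambda(K^2/t))$ qubits. Suppose that $|C|\le t$, and that either $K=t$ or $|C|\ge t/2$. Then both versions return $\min\{K,|C|\}$ elements with probability at least $0.9$.

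\textit{Proof:} Step2 guarantees the first claim, and it makes $O(K)=O(T)$ queries. Under the stated assumptions, either $\rho_d=1$ or $\rho_d|C|\ge50K$.

Version Q makes $O(T)$ queries by Fact 1 and Lemma 2. If $\rho_d=1$, measuring $\Psi_x^*$ gives all of $\mathcal C_d(x)$. Otherwise the number of chains obtained is binomial with mean at least $50K$. By Chebyshev's inequality it is below $K$ with probability at most $50/49^2<0.03$. The preparation error adds at most $\varepsilon$.

In version T, phase $\ell$ has at most $2\sqrt{s_\ell}$ increments, and each costs $\tilde O(T/\sqrt{s_\ell})$. The total time is therefore $\tilde O(T)$. Only $\tilde O(r)$ memory bits are nonzero at any moment, so Fact 3 gives the bound on the number of qubits.

For the success probability, suppose that earlier runs have collected $f$ chains and that the deficit $u=\min\{K,|C|\}-f$ is positive. Put $\mu=\rho_d(|C|-f)$. In both cases above, $\mu\ge u\ge1$. Let $Y$ be the number of new chains of level $d$ obtained by measuring $\pi_\rho$.

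Given $h$, a chain $c\in\mathcal C_d(x)$ in tree $\beta$ is obtained with probability $\rho_d/\|\phi_\beta\|^2\le\rho_d$. By universality of the hash family, the tree containing $c$ satisfies
\[
\mathbb E_h\|\phi_\beta\|^2\le1+\sum_{\ell=0}^d\rho_\ell\Big(1+\frac{m_\ell}r\Big)\le2d+3 .
\]
Jensen's inequality gives $\mathbb EY\ge\mu/(2d+3)$. Given $h$, the variable $Y$ is a sum of independent indicators, one for each walker, with mean at most $\mu$. Hence $\mathbb EY^2\le\mu+\mu^2\le2\mu^2$. The Paley--Zygmund inequality now gives
\[
\Pr\Big[Y\ge\frac u{4d+6}\Big]\ge\frac1{8(2d+3)^2}.
\]
By Lemma 3, the actual run achieves at least half of this probability. So each run reduces the deficit by a constant factor with constant probability. After $O(\log2n_1)$ runs, no deficit remains with probability at least $0.99$. $\square$

\textbf{Conclusion 2:} On every input, Chain\_Intersection outputs $C$ with probability at least $8/9$. With version Q its expected number of queries is $O(\Lambda(|C|+1))$. With version T its expected time is $\tilde O(\Lambda(|C|+1))$.

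\textit{Proof:} We always have $F\subseteq C$, and the intersection for the input $x'$ is $C\setminus F$. If this set is nonempty, one of the values $t$ in Step3 satisfies $t/2\le|C\setminus F|\le t$. So round $j$ halts wrongly with probability at most $10^{-j-1}$. These probabilities sum to $1/9$.

By Eq.~(\ref{eqScale}), the costs $\Lambda(1/t)$ for the values $t$ in Step3 sum to $O(\Lambda(1))$. Round $j$ therefore costs $O(\Lambda(2^j)+(j+1)\Lambda(1))=O(\Lambda(2^j))$. The rounds up to the first one with $2^j\ge|C|$ cost $O(\Lambda(|C|+1))$ in total. From that round on, each round has $F=C$, and so halts, with probability at least $0.9$. Meanwhile the cost bound grows by a factor of at most $\sqrt2$ per round. The expected remaining cost is thus $O(\Lambda(|C|+1))$ as well. The argument for time is the same. $\square$

\subsection{The Matching Lower Bound}

The proof below uses the higher-order differences of Ambainis, Kokainis and Vihrovs \cite{AKV}. Eq.~(\ref{eqRec}) is their recursion adapted to our inputs, and its form goes back to Belovs \cite{Bel26}. What is added here is a distribution suited to unequal sizes, the treatment of many outputs, and the comparison of all orders in which the lists can be visited.

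\textbf{Conclusion 3:} Let $|U|\ge(d+2)n_1$ and $\theta=8^{-d-3}$.

(i) Let $1\le K\le t\le\theta n_0$. Suppose that an algorithm outputs $K$ distinct elements of $C$ with probability at least $2/3$ whenever $|C|=t$. Then it makes $\Omega(\Lambda(K^2/t))$ queries, even if positions are not required.

(ii) For every $1\le t\le n_0$, computing $C$ with probability at least $2/3$ on all inputs with $|C|\le t$ requires $\Omega(\Lambda(t))$ queries.

\textit{Proof:} For (i), let the algorithm make $Q$ queries and end with a measurement that gives at most $K$ values. In this proof $W_\ell=W_\ell(K^2/t)$, and $\lesssim$, $\gtrsim$ hide constants. Fix $\ell\in\{1,\dots,d\}$. We must show that
\begin{equation}
Q^{2^{\ell+1}-1}\gtrsim W_\ell\qquad\text{and}\qquad Q^{2^{\ell+1}-2}\gtrsim W_\ell/n_0 .
\label{eqGoal}
\end{equation}

Reserve a different \emph{blank} symbol for each position of each list. At least $n_1$ symbols remain. Let every list $j>\ell$ be a copy of list $0$ followed by blanks. These lists do not affect $C$, and a query to them is simulated by $O(1)$ queries to list $0$. So we may keep only the lists with indices in $N=\{0,\dots,\ell\}$.

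\emph{The random inputs.} Put $\mu_N=t$. For $I\subsetneq N$ put
\[
\mu_I=\big\lceil2^{-\ell-1}\min_{i\in I}n_i\big\rceil,
\]
where the empty minimum is $n_0$. Then $\mu_I\ge\mu_{I'}$ for $\emptyset\ne I\subseteq I'$, and $\mu_I\le n_j/2$ for $j\in I$.

Fix $1+\sum_{I\subseteq N}(\mu_I-1)\le n_1$ nonblank symbols. Choose one of them, $v$, uniformly at random. Assign types to the others uniformly at random, so that each $I\subseteq N$ is the type of exactly $\mu_I-1$ symbols. In list $j$, place the symbols whose type contains $j$ at uniformly random distinct positions. They fill at most $2^\ell2^{-\ell-1}n_j=n_j/2$ positions, and the other positions are blank. Choose a blank position $a_j$ of list $j$ uniformly at random.

For $I\subseteq N$, let $x^I$ be the input obtained by writing $v$ at $a_j$ for each $j\in I$. The input $x^N$ has $|C|=t$. By symmetry, two properties hold.

(P1) Given $x^I$, the symbol $v$ is uniform among the $\mu_I$ fixed symbols that occur in exactly the lists of $I$.

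(P2) Given all the other choices, $a_j$ is uniform among at least $n_j/2$ positions. The input $x^I$ does not depend on $a_j$ if $j\notin I$.

\emph{The differences.} Let $B$ be either $\emptyset$ or $\{0\}$, and let $E=N\setminus B$. The two choices will give the two parts of Eq.~(\ref{eqGoal}). Let $\psi_s(x)$ be the state just before query $s+1$, and let $\psi_Q(x)$ be the final state. For a random vector $z$, write $\|z\|_2=(\mathbb E\|z\|^2)^{1/2}$. For $J\subseteq E$ define
\[
D_J^s=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\psi_s(x^{B\cup I}),\qquad
\delta_J=\max_{0\le s\le Q}\|D_J^s\|_2 .
\]
Then $\delta_\emptyset=1$, and $D_J^0=0$ for $J\ne\emptyset$.

Let $\Pi$ project onto the outputs that contain $v$. By (P1), $\|\Pi\psi_Q(x^N)\|_2^2\ge2K/(3t)$. For $I\ne N$, (P1) gives $\|\Pi\psi_Q(x^I)\|_2^2\le K/\mu_I\le2^{\ell+1}K/n_0$. Since $t\le\theta n_0$,
\begin{equation}
\delta_E\ge\sqrt{\frac{2K}{3t}}-2^{\ell+1}\sqrt{\frac{2^{\ell+1}K}{n_0}}\ge\frac12\sqrt{\frac Kt}.
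\label{eqEnd}
\end{equation}

\emph{The effect of one query.} Let $J\ne\emptyset$, and let $P_j$ project onto the query address $(j,a_j)$. Writing $v$ at $a_j$ changes the oracle by an operator $V_j=P_jV_jP_j$ with $\|V_j\|\le2$. For $I\subseteq J$ we have $O_{x^{B\cup I}}=O_{x^{B\cup J}}-\sum_{j\in J\setminus I}V_j$. So, up to an input-independent unitary operation,
\[
D_J^{s+1}=O_{x^{B\cup J}}D_J^s+\sum_{j\in J}V_jD^s_{J\setminus\{j\}} .
\]
The projections $P_j$ are mutually orthogonal and commute with the oracles. Expanding the square and applying the Cauchy--Schwarz inequality gives
\[
\|D_J^{s+1}\|_2^2-\|D_J^s\|_2^2\le4\sum_{j\in J}\Big(\|P_jD_J^s\|_2+\|P_jD^s_{J\setminus\{j\}}\|_2\Big)\,\|P_jD^s_{J\setminus\{j\}}\|_2 .
\]

Let $I\subseteq J$ and $j\in J$. The quantity $\|P_j\psi_s(x^{B\cup I})\|_2^2$ is at most $1/\mu_{B\cup I}$ by (P1) if $j\in I$. It is at most $2/n_j$ by (P2) if $j\notin I$. Both bounds are at most $1/\mu_{B\cup J}$, so the sum in parentheses is $O(\mu_{B\cup J}^{-1/2})$. The vector $D^s_{J\setminus\{j\}}$ does not depend on $a_j$, so (P2) bounds the last factor by $\sqrt{2/n_j}\,\delta_{J\setminus\{j\}}$. Summing over the queries, we obtain
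\begin{equation}
\delta_J^2\lesssim Q\max_{j\in J}\frac{\delta_{J\setminus\{j\}}}{\sqrt{\mu_{B\cup J}\,n_j}} .
\label{eqRec}
\end{equation}

\emph{Solving the recursion.} Let $L=|E|$. Start from $J=E$ and repeatedly remove an index that attains the maximum. This gives an ordering $j_1,\dots,j_L$ of $E$ such that, with $J_q=\{j_1,\dots,j_q\}$,
\[
\delta_{J_q}^{2^{q+1}}\lesssim\Big(\frac{Q^2}{\mu_{B\cup J_q}\,n_{j_q}}\Big)^{2^{q-1}}\delta_{J_{q-1}}^{2^q}\qquad(1\le q\le L).
\]
Combine these inequalities, and use Eq.~(\ref{eqEnd}) and $\mu_N=t$:
\begin{equation}
Q^{2^{L+1}-2}\gtrsim\Big(\frac{K^2}t\Big)^{2^{L-1}}\prod_{q=1}^Ln_{j_q}^{2^{q-1}}\prod_{q=1}^{L-1}\mu_{B\cup J_q}^{2^{q-1}} .
\label{eqProd}
\end{equation}

First take $B=\{0\}$. Then $L=\ell$, and every $\mu$ in Eq.~(\ref{eqProd}) is $\gtrsim n_0$. Since $n_1\ge\dots\ge n_\ell$, the rearrangement inequality gives $\prod_qn_{j_q}^{2^{q-1}}\ge\prod_{i=1}^\ell n_i^{2^{i-1}}$. So the right side is $\gtrsim W_\ell/n_0$. This is the second part of Eq.~(\ref{eqGoal}).

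Now take $B=\emptyset$, so that $L=\ell+1$. Put $\nu_q=\min_{i\in J_q}n_i$. Then $\mu_{J_q}\gtrsim\nu_q$ for $q<L$. For $q\ge2$ put $y_q=\max\{\nu_{q-1},n_{j_q}\}$. The pair $\nu_{q-1},n_{j_q}$ is a rearrangement of the pair $\nu_q,y_q$. Hence $\nu_L=n_0$, and $y_2,\dots,y_L$ is a rearrangement of $n_1,\dots,n_\ell$. Induction on the number of factors, using $\nu_{q-1}n_{j_q}=\nu_qy_q$, gives the equality in
\[
\prod_{q=1}^Ln_{j_q}^{2^{q-1}}\prod_{q=1}^{L-1}\nu_q^{2^{q-1}}
=\nu_L^{2^{L-1}}\prod_{q=2}^Ly_q^{2^{q-1}}
\ge n_0^{2^\ell}\prod_{i=1}^\ell n_i^{2^i}.
\]
The inequality is again by rearrangement. Thus Eq.~(\ref{eqProd}) yields $Q^{2^{\ell+2}-2}\gtrsim W_\ell^2$, which is the first part of Eq.~(\ref{eqGoal}). This proves (i).

For (ii), suppose first that $\theta n_0\ge1$. Apply (i) with both parameters equal to $\min\{t,\lfloor\theta n_0\rfloor\}\ge\theta t/2$, and use Eq.~(\ref{eqScale}). Otherwise $n_0$ and $t$ are bounded by a constant, so $\Lambda(t)=O(\sqrt{n_1})$. Put one known symbol in every list except list $1$, and leave their other positions blank. Deciding whether this symbol occurs in list $1$ is unstructured search, which needs $\Omega(\sqrt{n_1})$ queries \cite{BBBV}. $\square$

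\section{Conclusion}

For any fixed number of unsorted sets, computing an intersection of size at most $t$ has quantum query complexity $\Theta(\Lambda(t))$. The algorithm Chain\_Intersection attains this bound without knowing $t$. Its gains over earlier methods are as follows.

1. For two sets with $|A|\le|B|$ and $C\ne\emptyset$, the cost falls from $O(\sqrt{|A||B||C|})$ to $O\big((|A||B||C|)^{1/3}+\sqrt{|B||C|}\big)$. For $|A|=|B|=n$ and $|C|=\sqrt n$, the bound of \cite{PDH} is $n^{5/4}$, repeated pair finding \cite{AHJ} gives about $n$, and the present bound is $n^{5/6}$. Compared with the collision algorithms for random functions \cite{BCSS,BLSS}, the query bound holds for every pair of sets, allows unequal sizes, and needs neither a heuristic nor a logarithmic factor.

2. For three or more sets, the bound is optimal in each set size and in the output size at once. For three sets of size $n$ it is $\Theta(n^{5/7}t^{2/7})$, whereas repeating an optimal search for one element costs about $(nt)^{5/7}$. The known exponents for $k$-distinctness \cite{Bel12,Bel26} and for multicollisions \cite{LZ} reappear as $\Lambda(1)$ and $\Lambda(1/n)$ at equal sizes.

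3. The running time matches the query bound up to polylogarithmic factors, for every fixed number of sets. The output includes positions. So for two sets it also describes $A\setminus B$, $B\setminus A$ and $A\cup B$ as sets of positions, with no further queries.

The results assume that no list repeats an element, and the time bound assumes quantum random-access gates. Lists with repetitions, and the best running time with read-only classical memory, are not settled here.

\end{document}
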